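\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\proj}{{\bf P}}
\newcommand{\rational}{{\bf Q}}
\newcommand{\complex}{{\bf C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Theta Functions and Log Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

Fix a smooth complex projective curve $C$ of genus $g$ and a divisor $D$ on it
of degree $d\ge 3$, with $d+g\ge 4$. The nonsplit extensions of $\cO_C(D)$ by
$\cO_C$, up to scalars, form the projective space
$$X_0=|K_C+D|^*\cong\proj^{d+g-2},$$
in which $C$ is embedded. Let $X$ be the blow-up of $X_0$ along $C$, with
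hyperplane class $H$ and exceptional divisor $E$. Thaddeus \cite{T} showed that
$X$ begins a chain of smooth projective moduli spaces of {\bf stable pairs}
$$X=X_1\dashrightarrow X_2\dashrightarrow\cdots\dashrightarrow X_w,$$
in which each step is a pair of small extremal contractions
$$X_{k-1}\longrightarrow Y_k\longleftarrow X_k.$$
Here $w=[\frac{d-1}2]$, except that in genus $0$ and $1$ we discard the last
step when it is not an isomorphism in codimension one. A divisor on $X$ and
its strict transforms on the $X_k$ will have the same name.

Given an effective $\rational$-divisor $\Delta$ on $X$, the $k$-th step is a
{\bf log flip} for $K_X+\Delta$ if $\Delta$ is log canonical on both $X_{k-1}$
and $X_k$, and $K_X+\Delta$ is negative on the curves contracted in $X_{k-1}$
and positive on those contracted in $X_k$. Put
$$F=\begin{cases} dH-(d-2)E & \mbox{if } g\ge 1,\\
(d-1)H-(d-3)E & \mbox{if } g=0,\end{cases}
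\qquad\qquad t_k=\frac{d+g-2k-1}{d-2k}.$$
The purpose of this note is to give a short proof of the following theorem.

\begin{theorem}[Bertram \cite{B2}]\label{main}
{\rm (a)} There is a log canonical divisor of class $F$ on $X$.

{\rm (b)} For $2\le k<\frac d2$ there is an effective $\rational$-divisor
$\Delta_k\equiv t_kF$ on $X$ which is log canonical on each of
$X_{k-1},\dots,X_w$.

{\rm (c)} For $2\le k\le w$, the step $X_{k-1}\dashrightarrow X_k$ is a log
flip for $K_X+\Delta_k$.

{\rm (d)} If $d\ge 2g-2$, then every step is a log flip for the single divisor
$K_X+\Delta_2$.
\end{theorem}

This collects the Claim, Proposition 3.8, Lemma 3.9 and Corollary 3.10 of
\cite[\S 3]{B2}, where (d) is stated for $d>2g-2$. The difficulty lies in (a)
and (b), since (c) and (d) then follow by computing intersection numbers.

Bertram's proof, the only one I know of, rests on the main construction of
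\cite{B1}. All the secant varieties of $C$ are blown up in turn, and the
centers are shown to be smooth and transverse to the exceptional divisors. The
resulting variety is mapped to each $X_k$ by a sequence of elementary
modifications. Finally, certain determinantal linear series are shown to be
base-point free on it, so that discrepancies can be read off.

We keep his linear series, which are spanned by {\bf theta functions}, but use
none of this construction. Instead we bound the log canonical threshold one
point at a time. Suppose that a point parametrizes an unstable bundle
$$0\to L\to V\to Q\to 0,\qquad \delta=\deg L-\deg Q>0.$$
The leading terms of the theta functions at this point are the theta functions
on the space $\Ext^1(L,Q)$ of {\bf opposite} extensions. These are forms of
degree $\delta$ in $\delta+g-1$ variables, and every nonzero opposite extension
is less unstable than $V$. Induction on $\delta$ therefore bounds the threshold
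below by $(\delta+g-1)/\delta$. For $\delta=d-2k$, this number is $t_k$.

The induction is carried out in \S 2, which involves no moduli spaces. The
theorem is deduced in \S 3. Apart from Thaddeus' description of the chain,
which is the setting of the theorem, we quote only textbook facts about curves
and about thresholds on smooth varieties.

\medskip

\noindent {\bf Connections with Earlier Work:} The determinants are those of
the linear algebra construction in \cite{B2}, and the induction is an
infinitesimal counterpart of the ``Terracini recursiveness'' of \cite{B1}.
Computing the tangent cone of a theta divisor by a cup product goes back to
Kempf \cite{K}, and was done for semistable bundles by Laszlo \cite{La}. The
base of the induction is a result of Raynaud \cite{R}, for which we include a
proof. In genus $0$ we use a product of two Hankel determinants with squarefree
initial term, a device taken from \cite[\S 4]{CMSV}. What is new here is the
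inductive estimate at unstable bundles (Proposition~\ref{estimate}), and the
observation that it replaces the log resolution.

\section{Theta Functions on Extension Spaces.}

Let $\fa$ be an ideal sheaf on a smooth variety $S$. Its {\bf log canonical
threshold} $\lct_x(\fa)$ at $x\in S$ is the infimum, over the prime divisors
over $S$ whose center contains $x$, of the log discrepancy divided by the order
of $\fa$. It is $\infty$ where $\fa$ is the unit ideal, and $0$ if $\fa=0$. It
does not decrease when $\fa$ is enlarged, and
$\lct_x(\fa^m)=\lct_x(\fa)/m$. We need four more standard properties (see
\cite[\S 1]{M}).

\medskip

\noindent {\bf Properties of Thresholds:} {\it

{\rm (1)} If $\phi:S'\to S$ is a morphism of smooth varieties, then
$\lct_{\phi(y)}(\fa)\ge\lct_y(\fa\cO_{S'})$.

{\rm (2)} Give the coordinates on $\complex^n$ positive integer weights. If
$f_1,\dots,f_r$ are polynomials vanishing at $0$ and $h_i$ is the part of $f_i$
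of lowest weight, then $\lct_0(f_1,\dots,f_r)\ge\lct_0(h_1,\dots,h_r)$.

{\rm (3)} If $\fa\ne 0$ is generated by forms of degree $m>0$ on $\complex^n$,
then
$$\lct_0(\fa)=\min\Big\{\frac nm,\ \inf_{z\ne 0}\lct_z(\fa)\Big\}.$$

{\rm (4)} If the base ideal of a linear series has threshold at least $c$
everywhere, where $0<c\le 1$, then $c$ times a general member is log
canonical.}

\medskip

Property (1) is the restriction theorem \cite[Theorem 9.5.1]{L}, applied to
the graph of $\phi$ in $S'\times S$. Property (2) is semicontinuity
\cite[Corollary 9.5.39]{L}, applied to the family obtained by rescaling the
coordinates. For (3), pull the line bundle $\cO(-1)$ back to a log resolution
of the projectivized ideal. Its total space is a log resolution of $\fa$, with
one new divisor, of log discrepancy $n$ and order $m$. Property (4) is
Bertini's theorem on a log resolution of the base ideal.

\medskip

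Assume for the rest of this section that $g\ge 1$.

\medskip

\noindent {\bf Theta Functions:} A {\bf test bundle} is a bundle $G$ on $C$ of
rank two and degree $2g-2-d$. By Riemann-Roch,
\begin{equation}\label{chi}
\chi(L\otimes G)=2\deg L-d\quad\mbox{for every line bundle $L$,}
\end{equation}
and $\chi(V\otimes G)=0$ if $V$ has rank two and degree $d$. Given a family
$\mathcal V$ of such bundles $V$ over a variety $S$, the complex
$R\pi_*(\mathcal V\otimes G)$ on $S$ is therefore represented locally by a
square matrix. Its determinant $\theta_G^S$ is a section of the line bundle
$\det R\pi_*(\mathcal V\otimes G)^{-1}$. It commutes with base change, and it
vanishes exactly where $H^0(V\otimes G)\ne 0$. As $G$ varies, the $\theta_G^S$
generate the {\bf theta ideal} $\fb_S\subset\cO_S$.

\begin{lemma}[Raynaud]\label{raynaud}
If $V$ is semistable of rank two and degree $d$, then $H^0(V\otimes G)=0$ for
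some test bundle $G$.
\end{lemma}

{\bf Proof:} Suppose $d$ is even. If $P\in\Pic^{g-1-d/2}(C)$ and
$H^0(V\otimes P)\ne 0$, then $P^{-1}=L(-Z)$, where $L\subset V$ is a line
subbundle of degree $\frac d2-a$ with $a\ge 0$, and $Z$ is effective of degree
$g-1-a$. The scheme of such subbundles has tangent space $H^0(L^{-2}(D))$ at
$L$. By Clifford's theorem this has dimension at most $a$, except for finitely
many isomorphism classes of $L$. So the classes $L$ depend on at most $a$
parameters, and $P$ on at most $g-1$. Thus $H^0(V\otimes P)=0$ for general $P$,
and we take $G=P\oplus P$.

Suppose $d$ is odd. Fix $p\in C$ and a line $\ell$ in the fiber $V_p$. The
sections of $V$ with value in $\ell$ form a semistable bundle of degree $d-1$.
By the even case, its twist by some line bundle $P$ of degree $g-\frac{d+1}2$
has no cohomology. Then $H^0(V\otimes P)\cong V_p/\ell$ is spanned by one
section, whose value at $p$ spans a line $\ell'\neq\ell$. Repeating this with
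$\ell'$ gives a line bundle $P'$ for which the evaluation map
$H^0(V\otimes P)\oplus H^0(V\otimes P')\to V_p$ is injective. Take
$G=\ker(P\oplus P'\to\complex_p)$. \qed

\medskip

\noindent {\bf Extension Spaces:} By an {\bf extension space} we mean a vector
space $T=\Ext^1(N,M)$, where $M$ and $N$ are line bundles with
$M\otimes N\cong\cO_C(D)$ and $n=\deg N-\deg M>0$. It has dimension $n+g-1$,
and it carries the family
$$0\to M\to V_\epsilon\to N\to 0\qquad(\epsilon\in T).$$
The function $\theta^T_G$ is identically zero unless
\begin{equation}\label{good}
H^0(M\otimes G)=0=H^1(N\otimes G).
\end{equation}
When (\ref{good}) holds, $\theta_G^T(\epsilon)$ is the determinant of the cup
product
$$\mu_\epsilon:H^0(N\otimes G)\to H^1(M\otimes G),$$
and both spaces have dimension $n$ by (\ref{chi}). So $\fb_T$ is generated by
forms of degree $n$.

\begin{lemma}\label{cone}
Let $T$ be an extension space and let $\epsilon\in T$. Suppose that there is an
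exact sequence $0\to L\to V_\epsilon\to Q\to 0$ with $L,Q$ line bundles and
$\delta=\deg L-\deg Q>0$. Let $T'=\Ext^1(L,Q)$. Then there is a linear
surjection $\kappa:T\to T'$ such that, whenever $\theta_G^{T'}\ne 0$,
$$\theta_G^T(\epsilon+\xi)=a\,\theta_G^{T'}(\kappa\xi)
+(\mbox{terms of degree $>\delta$ in $\xi$})$$
for some constant $a\ne 0$.
\end{lemma}

{\bf Proof:} Since $\deg L>\frac d2>\deg M$, the subbundles $L$ and $M$ are
distinct, so the compositions
$$i:L\to V_\epsilon\to N\qquad\mbox{and}\qquad j:M\to V_\epsilon\to Q$$
are nonzero. Let $\kappa\xi=j\circ\xi\circ i$. This is the map induced on $H^1$
by a nonzero map of line bundles $N^{-1}\otimes M\to L^{-1}\otimes Q$, so it is
surjective.

If $\theta_G^{T'}\ne 0$, then $H^0(Q\otimes G)=0=H^1(L\otimes G)$. Because $i$
and $j$ are nonzero, this implies (\ref{good}). It also gives
$$\ker\mu_\epsilon=H^0(V_\epsilon\otimes G)=H^0(L\otimes G),\qquad
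\operatorname{coker}\mu_\epsilon=H^1(V_\epsilon\otimes G)=H^1(Q\otimes G),$$
where the inclusion of the kernel is induced by $i$ and the projection to the
cokernel by $j$. Both spaces have dimension $\delta$. Choose bases in which
$\mu_\epsilon=\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$. Then
$\det(\mu_\epsilon+\mu_\xi)$ has no terms of degree less than $\delta$, and its
part of degree $\delta$ is the determinant of the lower right block of
$\mu_\xi$. That block is
$$H^0(L\otimes G)\stackrel i\longrightarrow H^0(N\otimes G)
\stackrel{\mu_\xi}\longrightarrow H^1(M\otimes G)
\stackrel j\longrightarrow H^1(Q\otimes G),$$
which is the cup product with $\kappa\xi$. \qed

\medskip

Define the {\bf instability} $\delta(V)$ of a rank two bundle $V$ of degree $d$
to be the maximum of $2\deg L-d$ over its line subbundles $L$. Put
$$c(\delta)=\frac{\delta+g-1}{\delta}\ \ \mbox{for}\ \delta>0,\qquad
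c(\delta)=\infty\ \ \mbox{for}\ \delta\le 0.$$
Since $g\ge 1$, the function $c$ is non-increasing and at least $1$.

\begin{proposition}\label{estimate}
At every point $\epsilon$ of every extension space $T$,
$$\lct_\epsilon(\fb_T)\ge c(\delta(V_\epsilon)).$$
In particular, $\fb_T\ne 0$.
\end{proposition}

{\bf Proof:} We use induction on $\delta=\delta(V_\epsilon)$, for all $T$ at
once. The case $\delta\le 0$ is Lemma~\ref{raynaud}. If $\delta>0$, let
$L\subset V_\epsilon$ be a line subbundle of maximal degree, with quotient $Q$,
and let $T'=\Ext^1(L,Q)$.

A nonsplit extension $0\to Q\to V'\to L\to 0$ has $\delta(V')<\delta$. Indeed,
a line subbundle of $V'$ of degree at least $\deg L$ cannot lie in $Q$, so it
would map isomorphically to $L$ and split the sequence. By induction,
$\fb_{T'}$ has threshold at least $c(\delta)$ at each nonzero point of $T'$.
It is generated by forms of degree $\delta$, and $\dim T'=\delta+g-1\ge 1$, so
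(3) gives $\lct_0(\fb_{T'})\ge c(\delta)$.

Let $\rho:T'\to T$ be a linear section of the map $\kappa$ of Lemma~\ref{cone},
and let $\phi(\eta)=\epsilon+\rho(\eta)$. By that lemma, each nonzero
$\theta_G^{T'}$ is, up to a scalar, the lowest-degree part of
$\theta_G^T\circ\phi$. Hence (1) and (2) give
$$\lct_\epsilon(\fb_T)\ \ge\ \lct_0(\phi^*\fb_T)\ \ge\ \lct_0(\fb_{T'})
\ \ge\ c(\delta).\eqno\qed$$

\section{Log Flips.}

We use the following description of the chain, from \cite[\S\S 1, 3, 5]{T}.
Thaddeus works with $g\ge 2$. For the same description in genus $0$ and $1$,
see the end of \cite[\S 2]{B2}.

\medskip

\noindent {\bf Properties of the Chain:} {\it

{\rm (i)} $X_k$ is the fine moduli space of pairs $(V,s)$, where $V$ has rank
two and determinant $\cO_C(D)$ and $0\ne s\in H^0(V)$, subject to two open
conditions: the line subbundle containing $s$ has degree at most $k$, and every
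line subbundle has degree at most $d-k-1$. The map $X_{k-1}\dashrightarrow X_k$
identifies the open sets of pairs which belong to both spaces.

{\rm (ii)} A point $p\in C\subset X_0$ is an extension which has $\cO_C(D-p)$
as a subbundle. The fiber of $E$ over $p$ parametrizes the nonsplit extensions
in $T_p=\Ext^1(\cO_C(D-p),\cO_C(p))$.

{\rm (iii)} The class $\Lambda_\tau=\tau H-(\tau-1)E$ is ample on $X_k$ for
$k\ge 1$ and $k<\tau<\min(k+1,\frac d2)$. Both contractions to $Y_k$ are given
by multiples of $\Lambda_k$.}

\begin{proposition}\label{series}
Suppose $g\ge 1$. The theta functions of the universal bundle span a linear
series $W\subset|F|$, which is the same on each of $X_1,\dots,X_w$. Its base
ideal on $X_j$ has threshold at least $c(d-2j-2)$ at every point.
\end{proposition}

{\bf Proof:} Any two test bundles lie in a connected family and $\Pic(X)$ is
discrete, so the $\theta_G^X$ are sections of a single line bundle. To find its
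class, use Proposition~\ref{estimate} to choose $G$ with $\theta_G^{T_p}\ne 0$
for one $p\in C$. By (ii), the divisor of $\theta_G^X$ does not contain $E$.
It is therefore the strict transform of the hypersurface of degree $d$ in $X_0$
defined by $\theta_G^T$, where $T=\Ext^1(\cO_C(D),\cO_C)$. Moreover
$\theta_G^{T_p}\ne 0$ for general $p$, so Lemma~\ref{cone} shows that this
hypersurface has multiplicity $d-2$ along $C$. Thus the class is $F$. The
spaces $X_j$ and their universal bundles agree in codimension one, so their
theta functions agree.

Now let $x=(V,s)\in X_j$, and let $M\subset V$ be the line subbundle containing
$s$. Since $\deg M\le j<\frac d2$, the bundle $V$ is given by a point
$\epsilon$ of the extension space $T=\Ext^1(V/M,M)$. The section $s$ of $M$
makes the family over $T$ into a family of pairs. By (i), a neighborhood of
$\epsilon$ therefore maps to $X_j$, and $\fb_{X_j}$ pulls back to $\fb_T$.
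Also $\delta(V)\le d-2j-2$ by (i). So (1) and Proposition~\ref{estimate} give
$$\lct_x(\fb_{X_j})\ge\lct_\epsilon(\fb_T)\ge c(d-2j-2).\eqno\qed$$

\medskip

\noindent {\bf Proof of Theorem~\ref{main} (a) and (b):}

\medskip

{\bf Genus $\ge 1$:} Since $c\ge 1$, a general member of $W$ is log canonical
on $X$ by (4). This is (a). For (b), write $t_k=\frac mq$ with $m,q$ positive
integers. Let $W^m$ be the series spanned by products of $m$ elements of $W$,
and let $\Delta_k$ be $\frac 1q$ times a general member of $W^m$. If
$j\ge k-1$, then $c(d-2j-2)\ge c(d-2k)=t_k$. So the base ideal of $W^m$ on
$X_j$ has threshold at least $t_k/m=\frac 1q$, and (4) applies again.

\medskip

{\bf Genus $0$:} Choose coordinates $z_1,\dots,z_{d-1}$ on $X_0$ in which $C$
is the rational normal curve $z_i=u^{i-1}$, and let
$$h=\det(z_{i+j-1})_{1\le i,j\le[\frac d2]}\cdot
\det(z_{i+j})_{1\le i,j\le[\frac{d-1}2]}.$$
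Give $z_i$ the weight $d^2-i^2$. Since $\sum i\,\sigma(i)$ is largest exactly
for the identity permutation $\sigma$, the lowest-weight part of each
determinant is its diagonal term. So the lowest-weight part of $h$ is
$z_1z_2\cdots z_{d-1}$. By (2) and (3), the anticanonical hypersurface
$Z=\{h=0\}\subset X_0$ is log canonical. Equivalently, the rational volume form
$\Omega$ with divisor $-Z$ has at most a simple pole along every prime divisor
over $X_0$.

Both matrices have rank one along $C$, so $Z$ has multiplicity at least $d-3$
there. Subtracting $(d-3)E$ from the total transform of $Z$ leaves an effective
divisor $\Phi$ of class $F$. The divisor of $\Omega$ is $-(\Phi+E)$ on $X$,
hence on every $X_j$ with $j\ge 1$. It follows that $\Phi+E$ is log canonical
on each of these spaces. Then so are $\Phi$ and $\Delta_k=t_k\Phi$, because
$0\le t_k<1$. \qed

\medskip

\noindent {\bf Proof of Theorem~\ref{main} (c) and (d):} By (b), only the signs
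remain to be checked. Let $B\subset X_{k-1}$ and $B^+\subset X_k$ be curves
contracted in $Y_k$. The class $\Lambda_k$ vanishes on both. By (iii), the
class $\Lambda_\tau=\Lambda_k+(\tau-k)(H-E)$ is positive on $B$ for $\tau$
slightly below $k$, and on $B^+$ for $\tau$ slightly above $k$. So
$$B.(H-E)<0<B^+.(H-E).$$
Any class can be written as
$$aH-bE=(a-b)\Lambda_k+\nu\cdot(H-E),\qquad\mbox{where}\quad\nu=kb-(k-1)a,$$
and we must show that $\nu(K_X+\Delta)>0$ for the divisor $\Delta$ in question.
From $K_X=-(d+g-1)H+(d+g-4)E$ we get $\nu(K_X)=3k-d-g+1$.

If $g\ge 1$, then $\nu(F)=d-2k$, so
$$\nu(K_X+\Delta_k)=k\qquad\mbox{and}\qquad
\nu(K_X+\Delta_2)=k-\frac{(2g-2)(k-2)}{d-4}.$$
The second number is positive when $d\ge 2g-2$, since $d>2k$ gives
$$(2g-2)(k-2)\le d(k-2)<k(d-4).$$

If $g=0$, then $\nu(F)=d-2k-1$, so $\nu(K_X+tF)=k-(1-t)(d-2k-1)$. For $t=t_k$
and for $t=t_2$ we have $1-t\le\frac 1{d-2k}$, so this exceeds $k-1$. \qed

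\medskip

\noindent {\bf Final Remarks:} These results apply to the very divisors chosen
in \cite{B2}. For $g\ge 1$, the series $W_d$ of that paper is spanned by the
$\theta_G$ with $G$ a general semistable test bundle. Every test bundle is a
limit of these, so $W_d$ is the series $W$ above. For $g=0$, the divisor $\Phi$
belongs to the series used there, and log canonicity passes from one member to
the general one. The case $k=1$ of \cite[Lemma 3.9]{B2}, on $X_0$ itself, is
also covered: for $g\ge 1$, Proposition~\ref{estimate} bounds the threshold on
$X_0$ below by $c(d-2)=t_1$, and for $g=0$ we showed that $Z$ is log canonical.

For $g\ge 1$ and $2\le k\le w$, the bound in Proposition~\ref{series} is
attained on $X_{k-1}$. The locus contracted there has codimension $d+g-2k-1$,
and its bundles have a line subbundle of degree $d-k$. By (\ref{chi}), every
$\theta_G$ vanishes along it to order at least $d-2k$. So the threshold of $W$
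on $X_{k-1}$ is exactly $t_k$.

\end{document}
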